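\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title{A short proof of global non-uniqueness for a Calder\'on problem
at non-zero frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma$ be a smooth conductivity on a smooth bounded domain of $\R^n$, and
let $\lambda_0\neq0$ lie outside the Dirichlet spectrum of
$-\dv(\gamma\nabla\cdot)$. Daud\'e, Helffer, Kamran and Nicoleau proved that, if
$n\geq3$, every $C^k$ neighbourhood of $\gamma$ contains two non-isometric
conductivities with the same DN map at frequency $\lambda_0$. We give a short
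proof of this theorem, in which the construction reduces to one quadratic equation
in two real variables and one flow. The proof applies for all $n\geq2$, and one of
the two conductivities can be taken to be $\gamma$ itself.
\end{abstract}

\tableofcontents

\section{Introduction.}

\subsection{The inverse problem at a fixed frequency.}

This paper gives a simpler proof of the main theorem of \cite{DHKN}. We start by
fixing the notation.

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded connected open set with smooth
boundary. All functions are real-valued. A \emph{conductivity} is a continuous map
$\sigma$ from $\Ob$ to the positive-definite symmetric matrices, and \emph{smooth}
means of class $C^\infty$ on $\Ob$. We write $L_\sigma=-\dv(\sigma\nabla\cdot)$
and, for a \emph{frequency} $\lambda\in\R$,
\[
 q_{\sigma,\lambda}(u,v)=\int_\Omega
 \big(\sigma\nabla u\cdot\nabla v-\lambda uv\big)\,dx,
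 \qquad u,v\in H^1(\Omega).
\]
A function $u\in H^1(\Omega)$ solves $L_\sigma u=\lambda u$ if
$q_{\sigma,\lambda}(u,\cdot)$ vanishes on $H^1_0(\Omega)$. The Dirichlet spectrum
of $L_\sigma$ is the set of those $\lambda$ for which there is a non-zero solution
in $H_0^1(\Omega)$; it is contained in $(0,+\infty)$. For any other $\lambda$,
each $f\in H^{1/2}(\partial\Omega)$ is the trace of exactly one solution $u$, and
the Dirichlet-to-Neumann (DN) map is defined by
\begin{equation}\label{DN}
 \langle\Lambda_{\sigma,\lambda}f\,|\,v_{|\partial\Omega}\rangle
 =q_{\sigma,\lambda}(u,v),\qquad v\in H^1(\Omega).
\end{equation}
If $\sigma$ is smooth, the solutions belong to $C^\infty(\Omega)$. At frequency
zero we have Dirichlet's principle:
\begin{equation}\label{Dirichlet}
 \langle\Lambda_{\sigma,0}f\,|\,f\rangle
 =\min\{q_{\sigma,0}(v,v)\ ;\ v\in H^1(\Omega),\ v_{|\partial\Omega}=f\}.
\end{equation}
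These textbook facts (see \cite[Chapter 8]{GT}) are all that we use from elliptic
theory.

\subsection{Changes of variables and isometric conductivities.}

Let $\Psi$ be a $C^1$ diffeomorphism of $\Ob$ which fixes $\partial\Omega$
pointwise, and put
\begin{equation}\label{push}
 \Psi_*\sigma=\left(\frac{D\Psi\,\sigma\,(D\Psi)^T}{|\det D\Psi|}\right)
 \circ\Psi^{-1}.
\end{equation}
The map $u\mapsto u\circ\Psi$ is an automorphism of $H^1(\Omega)$ which preserves
traces. With $U=u\circ\Psi$ and $V=v\circ\Psi$, the substitution $y=\Psi(x)$ gives
\begin{equation}\label{change}
 q_{\Psi_*\sigma,\lambda}(u,v)=\int_\Omega
 \big(\sigma\nabla U\cdot\nabla V-\lambda\,|\det D\Psi|\,UV\big)\,dx .
\end{equation}
Hence
\begin{equation}\label{zero}
 \Lambda_{\Psi_*\sigma,0}=\Lambda_{\sigma,0}
 \qquad\text{for every such }\Psi,
\end{equation}
and the DN maps agree at all frequencies when $|\det D\Psi|=1$. This motivates the
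following terminology, taken from \cite{DHKN}.

\begin{defi}
Two conductivities $\gamma_1,\gamma_2$ are isometric if $\gamma_2=\Psi_*\gamma_1$
for a diffeomorphism $\Psi$ of $\Ob$ with $\Psi_{|\partial\Omega}=\Id$ and
$|\det D\Psi|=1$.
\end{defi}

The inverse problem asks whether the DN map at one frequency $\lambda_0\neq0$
determines the conductivity up to isometry.

\subsection{A short account of earlier work.}

At frequency zero, the question of uniqueness up to (\ref{zero}) is the
anisotropic Calder\'on problem. We refer to \cite{LeU} for analytic
conductivities, and to the preprint \cite{OAI}, which announces uniqueness in the
smooth case for $n\geq3$. Counterexamples are known for data measured on disjoint
sets \cite{DKN1}, and for local data with H\"older coefficients \cite{DKN2}.

When the equation has a term of order zero, the Liouville transformation, familiar
from \cite{SU}, is a second source of non-uniqueness. Arridge and Lionheart
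\cite{AL} exploited it in optical tomography. For an analytic metric and an
analytic potential in dimension $n\geq3$, it is shown in \cite{CLLT} that
diffeomorphisms and this transformation are the only obstructions to uniqueness.

The closest work is that of Daud\'e, Helffer, Kamran and Nicoleau \cite{DHKN}, who
answered the above question in the negative. The idea of compensating a conformal
factor by a diffeomorphism with prescribed Jacobian is theirs, and we keep it.
Together with Enciso \cite{DEHKN}, they later carried the counterexamples beyond
finite regularity, using a compactly supported prescribed-Jacobian lemma, and
proved uniqueness in the analytic class. We therefore claim no novelty for the
smoothness of our examples. We have seen only excerpts of \cite{DEHKN}, so the
step-by-step comparison in the next section is made with \cite{DHKN}. No result
from the papers mentioned in this subsection is used in our proof.

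\section{Statement of the result.}

The theorem to be proved reads as follows.

\begin{thm}[\cite{DHKN}]\label{Main}
Let $n\geq3$, let $\gamma$ be a smooth conductivity on $\Ob$, and let
$\lambda_0\neq0$ lie outside the Dirichlet spectrum of $L_\gamma$. Given $k\geq1$
and $\epsilon>0$, there are non-isometric $C^k$ conductivities
$\gamma_1,\gamma_2$ such that
\[
 \|\gamma_j-\gamma\|_{C^k(\Ob)}\leq\epsilon\quad(j=1,2),
 \qquad \Lambda_{\gamma_1,\lambda_0}=\Lambda_{\gamma_2,\lambda_0}.
\]
\end{thm}

We shall obtain it in a more precise form.

\begin{thm}\label{Curve}
Let $n\geq2$, and let $\gamma$, $\lambda_0$ be as above. There are $\delta>0$ and
conductivities $\sigma_t$, $|t|<\delta$, of class $C^\infty$ in
$(t,x)\in(-\delta,\delta)\times\Ob$, with $\sigma_0=\gamma$, such that:
\begin{enumerate}
\item[(i)] for all $t$, $\lambda_0$ lies outside the Dirichlet spectrum of
$L_{\sigma_t}$, and $\Lambda_{\sigma_t,\lambda_0}=\Lambda_{\gamma,\lambda_0}$;
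\item[(ii)] for $0<t<\delta$, $\sigma_t$ is not isometric to $\gamma$. Moreover,
the $\sigma_{t_j}$ are pairwise non-isometric for some sequence $t_j\to0$.
\end{enumerate}
\end{thm}

Smoothness in $(t,x)$ gives $\|\sigma_t-\gamma\|_{C^k(\Ob)}=O(t)$ for each $k$.
Theorem \ref{Main} follows by taking $\gamma_1=\gamma$ and $\gamma_2=\sigma_t$
with $t>0$ small, and there are infinitely many such pairs.

\medskip

The proof differs from that of \cite{DHKN} at three points.

First, a prescribed Jacobian must have mean value one. In \cite{DHKN} this
constraint is met by moving the frequency, which must then be brought back to
$\lambda_0$. That requires a lemma on a constrained numerical range, an auxiliary
exponent chosen according to the sign of $\lambda_0$, asymptotic expansions, a
rescaling, and the continuity of eigenvalues. We apply both transformations to the
same conductivity and never move the frequency. The constraint is then a quadratic
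equation with non-zero linear part, and none of these steps is needed.

Second, our Jacobians form a smooth curve and differ from $1$ only in a ball. So
Moser's flow \cite{Mo}, which we write out in full, replaces the
Dacorogna--Moser theorem \cite{DM} and its H\"older estimates.

Third, we distinguish the conductivities by their DN maps at frequency zero. This
takes a first-order computation, in place of a second-order expansion of the
Riemannian volume, and it also works for $n=2$.

\section{Conformal factors and diffeomorphisms with prescribed Jacobian.}

From now on $\gamma$ and $\lambda_0$ are fixed as in Theorem \ref{Curve}. For a
function $h$ with $h-1\in C_0^\infty(\Omega)$, we set
\begin{equation}\label{defJ}
 J[h]=h^2-\lambda_0^{-1}\,h\,L_\gamma h .
\end{equation}
The next statement is a variant of the mechanism of \cite[Section 3]{DHKN}.

\begin{prop}\label{gauge}
Let $h>0$ with $h-1\in C_0^\infty(\Omega)$. Let $\Psi$ be a smooth diffeomorphism
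of $\Ob$ with $\Psi_{|\partial\Omega}=\Id$ and $|\det D\Psi|=J[h]$, and put
$\sigma=\Psi_*(h^2\gamma)$. Then $\lambda_0$ lies outside the Dirichlet spectrum
of $L_\sigma$, and $\Lambda_{\sigma,\lambda_0}=\Lambda_{\gamma,\lambda_0}$.
\end{prop}

\begin{proof}
Let $u,v\in H^1(\Omega)$, $U=u\circ\Psi$ and $V=v\circ\Psi$. By the product rule,
\[
 \gamma\nabla(hU)\cdot\nabla(hV)
 =h^2\gamma\nabla U\cdot\nabla V+\gamma\nabla h\cdot\nabla(hUV).
\]
Since $\nabla h$ has compact support in $\Omega$, the last term has the same
integral as $(L_\gamma h)\,hUV$. Using (\ref{defJ}) and then (\ref{change}), we
get
\[
 q_{\gamma,\lambda_0}(hU,hV)
 =\int_\Omega\big(h^2\gamma\nabla U\cdot\nabla V-\lambda_0\,J[h]\,UV\big)\,dx
 =q_{\sigma,\lambda_0}(u,v).
\]
The map $u\mapsto h\,(u\circ\Psi)$ is an automorphism of $H^1(\Omega)$ which
preserves traces. By the last identity, it maps the solutions of
$L_\sigma u=\lambda_0u$ onto those of $L_\gamma u=\lambda_0u$. This proves the
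first assertion, and the second follows from (\ref{DN}).
\end{proof}

The diffeomorphisms come from Moser's argument \cite{Mo}. To solve the divergence
equation which appears in it, we use Bogovski\u{\i}'s formula \cite{Bo}, in
variables that make the kernel non-singular (compare \cite{No}).

\begin{lemma}\label{moser}
Let $B\subset\Omega$ be a closed ball. Let $J_t(x)>0$ be of class $C^\infty$ on
$(-\delta,\delta)\times\R^n$, with
\[
 J_0=1,\qquad J_t=1\ \text{ outside }B,\qquad \int_{\R^n}(J_t-1)\,dx=0 .
\]
Then there are diffeomorphisms $\Psi_t$ of $\Ob$, equal to the identity outside
$B$, such that $\Psi_0=\Id$, $\det D\Psi_t=J_t$, and $\Psi_t$, $\Psi_t^{-1}$ are
$C^\infty$ in $(t,x)$.
\end{lemma}

\begin{proof}
The function $g_t=\partial_tJ_t$ is supported in $B$ and has integral zero. Choose
$\chi\in C_0^\infty(\R^n)$ supported in $B$, with integral one, and set
\[
 Y_t(x)=\int_{\R^n}\int_0^1 z\;
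 g_t\big(x-(1-\tau)z\big)\,\chi(x+\tau z)\,d\tau\,dz .
\]
The integrand vanishes unless the points $x-(1-\tau)z$ and $x+\tau z$ both lie in
$B$, in which case $|z|\leq\operatorname{diam}B$ and, by convexity, $x\in B$. So
$Y_t$ is $C^\infty$ in $(t,x)$ and vanishes outside $B$. The operators
$z\cdot\nabla_x$ and $\partial_\tau$ agree on the product
$g_t(x-(1-\tau)z)\,\chi(x+\tau z)$, whence
\[
 \dv Y_t(x)=\int_{\R^n}\big(g_t(x)\chi(x+z)-g_t(x-z)\chi(x)\big)\,dz=g_t(x).
\]
Let $\Phi_t$ be the flow of the time-dependent field $X_t=-Y_t/J_t$, with
$\Phi_0=\Id$. As $X_t$ vanishes outside $B$, the flow exists for $|t|<\delta$ and
is the identity outside $B$, so it preserves $\Ob$. Both $\Phi_t$ and its inverse
are $C^\infty$ in $(t,x)$. Liouville's formula gives
\[
 \partial_t\big[(J_t\circ\Phi_t)\det D\Phi_t\big]
 =\big[\big(g_t+\dv(J_tX_t)\big)\circ\Phi_t\big]\det D\Phi_t=0 .
\]
Thus $(J_t\circ\Phi_t)\det D\Phi_t=1$, and $\Psi_t=\Phi_t^{-1}$ has the required
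properties.
\end{proof}

\section{Proof of Theorem \ref{Curve}.}

\subsection{Choice of a ball and a direction.}\label{choice}

Since $n\geq2$, the space $H^{1/2}(\partial\Omega)$ is infinite-dimensional, and
so is the space of solutions of $L_\gamma u=0$. Given $x_0\in\Omega$, we may
therefore fix a non-zero solution $u$ satisfying the $n+1$ linear conditions
$u(x_0)=0$, $\nabla u(x_0)=0$. Its energy density
\[
 e=\gamma\nabla u\cdot\nabla u\in C^\infty(\Omega)
\]
vanishes at $x_0$, but not identically, because $u$ is not constant. Hence
$\nabla e\not\equiv0$, and there are a closed ball $B\subset\Omega$ and a vector
$a\in\R^n$ such that $a\cdot\nabla e>0$ on $B$. We fix $\chi\geq0$ in
$C_0^\infty(\Omega)$, supported in $B$, with integral one. These choices will
matter only in Section \ref{noniso}.

\subsection{Construction of the curve.}

For $w\in C_0^\infty(\Omega)$, an integration by parts in (\ref{defJ}) gives
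\[
 \int_\Omega\big(J[1+w]-1\big)\,dx
 =2\int_\Omega w\,dx-\lambda_0^{-1}q_{\gamma,\lambda_0}(w,w).
\]
Take $w=t\,a\cdot\nabla\chi+s\chi$, whose integral is $s$. The right-hand side
becomes $2s-Q(t,s)$, where $Q$ is a quadratic form on $\R^2$. By the implicit
function theorem, the equation
\[
 2s=Q(t,s)
\]
has a $C^\infty$ solution $s(t)$ near $t=0$, with $s(0)=s'(0)=0$. We put
\begin{equation}\label{defh}
 h_t=1+t\,a\cdot\nabla\chi+s(t)\chi,\qquad J_t=J[h_t].
\end{equation}
These functions are $C^\infty$ in $(t,x)$, and they equal $1$ when $t=0$ or
$x\notin B$. They are thus positive for $|t|<\delta$, if $\delta$ is small. By the
choice of $s(t)$, the integral of $J_t-1$ is zero. Let $\Psi_t$ be given by Lemma
\ref{moser}, and define
\[
 \sigma_t=(\Psi_t)_*(h_t^2\gamma).
\]
By (\ref{push}), $\sigma_t$ is $C^\infty$ in $(t,x)$ and $\sigma_0=\gamma$.
Assertion (i) follows from Proposition \ref{gauge}.

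\section{The conductivities are not isometric.}\label{noniso}

It remains to prove (ii). Let $f$ be the trace of the function $u$ of Section
\ref{choice}, and put $E(\sigma)=\langle\Lambda_{\sigma,0}f\,|\,f\rangle$, so that
$E(\gamma)=\int_\Omega e\,dx$. By (\ref{zero}), isometric conductivities have the
same value of $E$, and also $E(\sigma_t)=E(h_t^2\gamma)$. We use $u$ as a
competitor in (\ref{Dirichlet}). Since $h_t^2=1+2t\,a\cdot\nabla\chi+O(t^2)$
uniformly by (\ref{defh}), an integration by parts yields
\[
 E(\sigma_t)\leq\int_\Omega h_t^2\,e\,dx
 =E(\gamma)-2t\int_B\chi\;a\cdot\nabla e\,dx+O(t^2).
\]
The last integral is positive. After decreasing $\delta$, we have
$E(\sigma_t)<E(\gamma)$ for $0<t<\delta$, so $\sigma_t$ is not isometric to
$\gamma$.

Finally, (\ref{Dirichlet}) also gives $E(\sigma_t)\geq(\min h_t)^2E(\gamma)$.
Hence $E(\sigma_t)$ tends to $E(\gamma)$ from strictly below as $t\to0^+$, and it
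takes distinct values along some sequence $t_j\to0$. The corresponding
conductivities are pairwise non-isometric. This completes the proof of Theorem
\ref{Curve}, and with it that of Theorem \ref{Main}. \qed

\end{document}
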